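\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\N{\mathbb{N}}
\def\V{\mathcal{V}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\begin{document}
\title[The best constant in the Clunie--Hayman inequality]{The best constant in the Clunie--Hayman inequality for entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $f$ be a transcendental entire function of order $\rho$, with spherical derivative $f^\#$.
Clunie and Hayman proved in 1966 that the upper limit of $|z|f^\#(z)/\log M(|z|,f)$ is at least
$A_0(1+\rho)$, with an absolute constant $A_0>0$. We show that this upper limit is at least
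$\max\{\rho/2,1/4\}$, and that equality occurs for each $\rho\geq 1/2$.
Hence the best value of $A_0$ is $1/6$.
\end{abstract}
\maketitle

\section{Introduction and results}\label{intro}
The spherical derivative of a meromorphic function $f$ is given by
\[
f^\#(z)=\frac{|f'(z)|}{1+|f(z)|^2}.
\]
Lehto~\cite{Lehto} proved that $\limsup_{z\to\infty}|z|f^\#(z)\geq 1/2$ if $f$ is transcendental,
and that the constant $1/2$ is best possible. For entire functions much more is true.
We write $M(r,f)=\max_{|z|=r}|f(z)|$ and denote by $\rho(f)$ the order of~$f$, that is, the upper limit
of $\log\log M(r,f)/\log r$ as $r\to\infty$. The corresponding lower limit is the lower order. Put
\begin{equation}\label{defL}
L(f)=\limsup_{z\to\infty}\frac{|z|f^\#(z)}{\log M(|z|,f)} .
\end{equation}
Clunie and Hayman~\cite{CH} showed that there is an absolute constant $A_0>0$ such that
\begin{equation}\label{CH}
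L(f)\geq A_0(1+\rho(f))
\end{equation}
for every transcendental entire function~$f$.

Their results were extended to meromorphic functions with a deficient value by Anderson and Clunie~\cite{AC}
and Toppila~\cite{Top1,Top2}, and to holomorphic curves by Barrett and Eremenko~\cite{BE}.
An exact estimate is known when the spherical derivative is bounded: by work of Pommerenke~\cite{Pom} and
Minda~\cite{Minda}, an entire function with $f^\#\leq K$ satisfies
\begin{equation}\label{PM}
\log M(r,f)\leq 2Kr+O(1);
\end{equation}
see~\cite[Section~5]{Ere}. To our knowledge, the best constant in~\eqref{CH} has remained unknown.
We determine it here.

Only the level set $\{z\colon |f(z)|=1\}$ will be needed. This set is unbounded if $f$ is transcendental.
Let $L_1(f)$ be the upper limit in~\eqref{defL} with $z$ restricted to it.
\begin{theorem}\label{main}
Every transcendental entire function $f$ satisfies
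\begin{equation}\label{maineq}
L(f)\geq L_1(f)\geq \max\left\{\frac{\rho(f)}{2},\frac14\right\}.
\end{equation}
\end{theorem}
We will see that $f(z)=\sinh\sqrt z/\sqrt z$, which has order $1/2$, satisfies $L(f)=1/4$.
As the right side of~\eqref{maineq} is at least $(1+\rho(f))/6$, we obtain the following result.
\begin{corollary}\label{cor}
The largest constant for which~\eqref{CH} holds is $A_0=1/6$.
\end{corollary}

The bound $\rho(f)/2$ follows from Pommerenke's method, applied near P\'olya peaks. The main difficulty
is the bound $1/4$ for functions of order less than $1/2$. Here we have a stronger estimate.
For $0<\sigma<1/2$ the function
\begin{equation}\label{root}
x\mapsto \sinh 2x-2\tanh\frac{x}{2\sigma}
\end{equation}
is strictly convex and unbounded on $[0,\infty)$, and it vanishes at $0$ with negative derivative.
It thus has exactly one positive zero~$x_\sigma$. We put
\[
\alpha(\sigma)=e^{-x_\sigma}
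\quad\text{and}\quad
\beta(\sigma)=\sqrt{\frac{\sec\pi\sigma-1}{2\sigma^2}}
\quad\text{for}\ 0<\sigma<\frac12 .
\]
We also put $\beta(0)=\pi/2$, and $\alpha(\sigma)=1$ for $\sigma\geq 1/2$.
\begin{theorem}\label{small}
Let $f$ be a transcendental entire function of lower order less than $1/2$. Then $L_1(f)>1/4$.
If $\rho=\rho(f)<1/2$, then
\begin{equation}\label{smalleq}
L_1(f)\geq\frac{1}{2\beta(\rho)}
\quad\text{and, for $\rho>0$,}\quad
L_1(f)\geq\frac{\rho}{2\alpha(\rho)} .
\end{equation}
\end{theorem}
For example, $L_1(f)\geq 1/\pi$ if $f$ has order~$0$. We also see that $L(f)=1/4$ is possible only
if the order and the lower order are both $1/2$. We do not know the best bound for a fixed order $\rho<1/2$.

Clunie and Hayman also proved that $f^\#(z)=O(|z|^{\sigma-1})$ implies $\log M(r,f)=O(r^\sigma)$.
The next result extends~\eqref{PM} to this setting.
\begin{theorem}\label{type}
Let $f$ be a transcendental entire function and let $\sigma,K>0$. Suppose that
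$f^\#(z)\leq (K+o(1))|z|^{\sigma-1}$ as $z\to\infty$ with $|f(z)|=1$. Then
\[
\limsup_{r\to\infty}\frac{\log M(r,f)}{r^\sigma}\leq \frac{2K}{\sigma}\,\alpha(\sigma).
\]
\end{theorem}
Theorems~\ref{main} and~\ref{type} cannot be improved for any order or exponent in $[1/2,\infty)$.
\begin{theorem}\label{sharp}
Given $\rho\in[1/2,\infty)$, there is an entire function $f$ with
\[
\log M(r,f)\sim r^\rho
\quad\text{and}\quad
f^\#(z)\leq\left(\frac{\rho}{2}+o(1)\right)|z|^{\rho-1}
\]
as $r\to\infty$ and $z\to\infty$. In particular, $L(f)=\rho/2$.
\end{theorem}
So the bound $2K/\sigma$ for the type is the best one precisely when $\sigma\geq 1/2$.

For an entire function of several variables we define $M(r,f)$, $\rho(f)$ and $L(f)$ using the
Euclidean norm, with $|f'|$ replaced by the norm of $(\partial f/\partial z_1,\dots,\partial f/\partial z_n)$.
The best absolute bound is then twice as large.
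\begin{theorem}\label{several}
Let $f$ be a transcendental entire function in $\C^n$, where $n\geq 2$. Then
$L(f)\geq\max\{\rho(f)/2,1/2\}$. Equality occurs for each order in $[1,\infty)$.
\end{theorem}

We indicate the proof of the bound $1/4$. Rescaling $\log^+|f|$ leads to a function $v\geq 0$ which,
where it is positive, is harmonic and satisfies $|\nabla v(z)|\leq |z|^{\rho-1}$.
If $v$ vanished on a curve from $0$ to~$\infty$, Koebe's theorem could be applied, as in~\cite{Rempe}.
For $\rho<1/2$ there is no such curve. Instead we apply Koebe's theorem to a domain
where the suitably normalized gradient of $v$ lies in a sector. A Schwarz lemma for the gradient
(Lemma~\ref{hairpin}) controls the hyperbolic metric of this domain.
This handles orders between $3/10$ and $1/2$. Smaller orders are handled by estimating the Riesz measure of~$v^2$.

\section{Background from function theory}\label{prelim}
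Let $\D$ be the unit disk and $\C^*=\C\setminus\{0\}$. The density of the hyperbolic metric of a domain $\Omega$
is denoted by $\lambda_\Omega$. It is normalized by $\lambda_\D(z)=2/(1-|z|^2)$, so that
$\Delta\log\lambda_\Omega=\lambda_\Omega^2$.

The first lemma is a version of Ahlfors' lemma~\cite{Ahlfors}. The idea of using it for the
spherical derivative is Pommerenke's~\cite{Pom}; see also~\cite[Section~5]{Ere}.
\begin{lemma}\label{ahlfors}
Let $f$ be entire, let $c>0$ and let $\lambda$ be a smooth positive solution of $\Delta\log\lambda=\lambda^2$
in a bounded domain~$\Omega$. Suppose that $|f'|\leq c\lambda$ at the points of $\Omega$ where $|f|=1$,
and that $\limsup_{z\to\zeta}|f'(z)|/\lambda(z)\leq c$ for all $\zeta\in\partial\Omega$. Then
\[
\left|\frac{f'}{f}\right|\leq(\log|f|+c)\lambda
\]
at the points of $\Omega$ where $|f|\geq 1$.
\end{lemma}
\begin{proof}
Let $q$ be the left side divided by the right side. Then $q\leq|f'|/(c\lambda)$.
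So if $\sup q>1$, the supremum is attained at a point of $\Omega$ where $|f|>1$ and $f'\neq 0$.
Near this point $q\lambda$ is the pull-back under $\log f$ of the hyperbolic density of a half-plane.
Hence $\Delta\log q=(q^2-1)\lambda^2>0$ there, which is impossible at a maximum.
\end{proof}

A positive function $\mu$ in $\Omega$ is called \emph{complete} if the metric $\mu(z)|dz|$ is complete.
The following is the one-dimensional case of Yau's Schwarz lemma~\cite{Yau}, applied to the identity map.
\begin{lemma}\label{yau}
Let $\mu$ be smooth, positive and complete in a hyperbolic domain $\Omega$, and let $C>0$.
If $\Delta\log\mu\leq C^2\mu^2$, then $\lambda_\Omega\leq C\mu$.
\end{lemma}

For simply connected domains in which the exponential function is injective, the next lemma
is due to Rempe~\cite[Corollary~2.2]{Rempe}.
\begin{lemma}\label{koebe}
If $T\subset\C$ is a domain with $T\cap(T+2\pi i)=\emptyset$, then $\lambda_T\geq 1/2$.
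\end{lemma}
\begin{proof}
By Hopf's chord theorem~\cite{Hopf}, a plane continuum containing two points with difference $d$ also
contains two points with difference $d/n$, for each $n\in\N$.
Applied to curves in~$T$, this shows that $\exp$ is injective in~$T$.
So there is a branch of the logarithm in $W=\exp T$, and hence $0$ and $\infty$ belong to the same
component of the complement of $W$ in the sphere. It follows that $W$ lies in a simply connected
subdomain of $\C^*$. Koebe's one quarter theorem gives $\lambda_W(z)\geq 1/(2|z|)$, and thus
$\lambda_T(\zeta)=|e^\zeta|\lambda_W(e^\zeta)\geq 1/2$.
\end{proof}

Finally we need a variant of P\'olya's lemma on peaks; compare~\cite[Chapter~4]{Hayman}.
\begin{lemma}\label{peaks}
Let $r_0\geq1$, let $B\colon[r_0,\infty)\to(0,\infty)$ be continuous, increasing and unbounded, and let
$X\subset[r_0,\infty)$ be closed and unbounded. Suppose that
\[
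\rho=\limsup_{r\to\infty,\; r\in X}\frac{\log B(r)}{\log r}<\infty .
\]
Let $k\in\N$ and $\sigma_k=\max\{\rho-1/k,0\}$. Then there exists $r_k\in X$ such that $r_k\geq k$,
$B(r_k)\geq kr_k^{\sigma_k}$ and
\[
B(r)\leq k^{2/k}B(r_k)\left(\frac{r}{r_k}\right)^{\sigma_k}
\quad\text{for}\ r\in X,\ r\leq kr_k .
\]
\end{lemma}
\begin{proof}
The function $\varphi(r)=B(r)/r^{\sigma_k}$ is unbounded on $X$, while $\varphi(r)r^{-2/k}\to 0$ as $r\to\infty$ in~$X$.
Choose $s\in X$ with $s\geq k$ and $\varphi(s)\geq k$ such that $\varphi\leq\varphi(s)$ on $X\cap[r_0,s]$.
Let $r_k$ maximize $\varphi(r)r^{-2/k}$ on $X\cap[s,\infty)$. Then $\varphi(r_k)\geq\varphi(s)$, and
$\varphi(r)\leq (r/r_k)^{2/k}\varphi(r_k)$ for $r\in X\cap[s,\infty)$. This gives the assertion.
\end{proof}

\section{Harmonic functions with a bound for the gradient}\label{harmonic}
For $\sigma\geq 0$ let $\V_\sigma$ be the class of continuous functions $v\colon\C^*\to[0,\infty)$
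which are harmonic in the set $\{v>0\}$, satisfy
\[
|\nabla v(z)|\leq|z|^{\sigma-1}
\]
in this set, and are $O(|z|^\sigma)$ as $z\to0$. Integration along radii shows that
\begin{equation}\label{radial}
v(z)\leq\frac{|z|^\sigma}{\sigma}\quad\text{if}\ \sigma>0,
\end{equation}
and that $v(z)=O(\log|z|)$ as $z\to\infty$ if $\sigma=0$. By the Arzel\`a--Ascoli theorem, $\V_\sigma$ is
compact with respect to locally uniform convergence if $\sigma>0$.

We improve~\eqref{radial} in two ways when $\sigma<1/2$. The first improvement rests on the following lemma.
\begin{lemma}\label{hairpin}
Let $\Omega$ be a hyperbolic domain and let $g\colon\Omega\to\D$ be holomorphic.
Let $\omega$ be smooth, positive and complete in $\Omega$, with
\begin{equation}\label{omega}
\Delta\log\omega=|g|^2\omega^2 .
\end{equation}
Then
\begin{equation}\label{gprime}
|g'|\leq\frac14\left(1-|g|^4\right)\omega .
\end{equation}
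Moreover, if $S\subset\D$ is a domain and $T$ is a component of $g^{-1}(S)$, then
\begin{equation}\label{lamT}
\lambda_T\leq\frac14\left(1-|g|^4\right)\lambda_S(g)\,\omega
\quad\text{in}\ T .
\end{equation}
\end{lemma}
\begin{proof}
Lemma~\ref{yau} gives $\lambda_\Omega\leq\omega$. We write $t=|g|^2$, fix $s\in(0,1)$ and put
\[
\mu=\frac{1+st}{1+s}\,\omega
\quad\text{and}\quad
m=\max\left\{1,\,\sup_\Omega\frac{\lambda_\Omega}{\mu}\right\}.
\]
Since $\mu\geq\omega/2$, the function $\mu$ is complete and $m\leq 2$. By the Schwarz--Pick lemma,
\begin{equation}\label{pick}
2|g'|\leq(1-t)\lambda_\Omega\leq(1-t)m\mu .
\end{equation}
Hence
\[
\Delta\log\mu=t\omega^2+\frac{4s|g'|^2}{(1+st)^2}
\leq\frac{(1+s)^2t+sm^2(1-t)^2}{(1+st)^2}\,\mu^2 .
\]
In view of the identity
\[
(1+st)^2-(1+s)^2t-s(1-t)^2=(1-s)(1-t)(1+st)\geq 0
\]
we obtain $\Delta\log\mu\leq(1+s(m^2-1))\mu^2$. Lemma~\ref{yau} now gives $m^2\leq 1+s(m^2-1)$.
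As $s<1$, this forces $m=1$. Letting $s\to1$ in~\eqref{pick} we arrive at~\eqref{gprime}.

Next, let $\nu$ be the right side of~\eqref{lamT}. Since $S\subset\D$, we have
\begin{equation}\label{lamS}
\lambda_S(g)\geq\frac{2}{1-t}\geq\frac{4|g|}{1-t^2}
\quad\text{in}\ T.
\end{equation}
By~\eqref{omega},
\[
\Delta\log\nu=t\omega^2+\left(\lambda_S(g)^2-\frac{16t}{(1-t^2)^2}\right)|g'|^2 .
\]
The coefficient of $|g'|^2$ is non-negative by~\eqref{lamS}. We may therefore insert~\eqref{gprime}, and we find that
\[
\Delta\log\nu\leq t\omega^2+\nu^2-t\omega^2=\nu^2 .
\]
It remains to check that $\nu$ is complete in~$T$. We have $\nu\geq\omega/2$ by~\eqref{lamS} and
$\nu\geq\lambda_S(g)|g'|$ by~\eqref{gprime}. The first inequality shows that a path in $T$ of finite
$\nu$-length converges to a point $\zeta\in\Omega$. The second one shows that $g(\zeta)\in S$.
Thus $\zeta\in T$. So $\nu$ is complete, and~\eqref{lamT} follows from Lemma~\ref{yau}.
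\end{proof}
\begin{remark}
The function $1-|g|^4$ is dictated by the ``hairpin'' of Hauswirth, H\'elein and Pacard~\cite{HHP}.
This is the image of the strip $|\im w|<\pi/2$ under $w\mapsto w+\sinh w$. With $\omega=1/\re\cosh w$ and
$g=\tanh(w/2)$, regarded as functions on this image, equality holds in~\eqref{gprime} at every point.
The factor $(1+|g|^2)/2$ obtained as $s\to 1$ also occurs in the metric of the minimal surfaces
which Traizet~\cite{Traizet} associates with such domains.
\end{remark}

\begin{lemma}\label{first}
If $\sigma>0$ and $v\in\V_\sigma$, then $v(z)\leq\alpha(\sigma)|z|^\sigma/\sigma$ for all $z\in\C^*$.
\end{lemma}
\begin{proof}
By~\eqref{radial} we need only consider $\sigma<1/2$. Suppose that
\[
a^*=\sup_{z\in\C^*}\frac{\sigma v(z)}{|z|^\sigma}>\alpha(\sigma),
\]
and note that $a^*\leq1$. Let $(z_j)$ be a sequence along which the supremum is approached.
The functions $v(z_jz)/|z_j|^\sigma$ belong to $\V_\sigma$. Replacing $v$ by the limit of a
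subsequence, we may assume that the supremum is attained at $z=1$.

Choose $a$ with $\alpha(\sigma)<a<a^*$ and put $u(\zeta)=(a/a^*)v(e^\zeta)$. Then
\begin{equation}\label{touch}
u(\zeta)\leq\frac{a}{\sigma}e^{\sigma\re\zeta},
\quad\text{with equality for}\ \zeta=0 .
\end{equation}
In the set $\{u>0\}$ we define
\[
g(\zeta)=2e^{-\sigma\zeta}\frac{\partial u}{\partial\zeta}(\zeta)
\quad\text{and}\quad
\omega(\zeta)=\frac{e^{\sigma\re\zeta}}{u(\zeta)} .
\]
The function $g$ is holomorphic, with $|g|=e^{-\sigma\re\zeta}|\nabla u|\leq a/a^*<1$.
We have $g(0)=a$ and $\omega(0)=\sigma/a$ by~\eqref{touch}. Since $u$ has period $2\pi i$,
\begin{equation}\label{rot}
g(\zeta+2\pi i)=e^{-2\pi i\sigma}g(\zeta).
\end{equation}

Let $\Omega$ be the component of $\{u>0\}$ containing~$0$. It is hyperbolic, because $u$ is
a non-constant positive harmonic function there. We have $\Delta\log\omega=|\nabla u|^2/u^2=|g|^2\omega^2$.
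Moreover, $\omega\geq\sigma$ and $\omega\geq|\nabla\log u|$. So a path of finite $\omega$-length converges to a
point where $u>0$. Hence $\omega$ is complete in $\Omega$, and Lemma~\ref{hairpin} applies.

We use it with the sector
\[
S=\{w\colon 0<|w|<1,\ |\arg w|<\pi\sigma\}
\]
and the component $T$ of $g^{-1}(S)$ containing~$0$. As $\sigma<1/2$, the sectors $S$ and
$e^{-2\pi i\sigma}S$ are disjoint. Thus $T\cap(T+2\pi i)=\emptyset$ by~\eqref{rot}, and
Lemma~\ref{koebe} gives $\lambda_T(0)\geq1/2$.

The function $w\mapsto-\sinh((\log w)/(2\sigma))$ maps $S$ conformally onto the right half-plane.
Writing $a=e^{-x}$ we deduce that
\[
\lambda_S(a)=\frac{1}{2\sigma a}\coth\frac{x}{2\sigma}.
\]
Now~\eqref{lamT} yields
\[
\frac12\leq\lambda_T(0)\leq\frac{1-a^4}{8a^2}\coth\frac{x}{2\sigma}
=\frac14\sinh 2x\,\coth\frac{x}{2\sigma}.
\]
So the function in~\eqref{root} is non-negative at~$x$. This is a contradiction, since $0<x<x_\sigma$.
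\end{proof}

The second improvement concerns circles on which $v$ has a zero.
\begin{lemma}\label{second}
Let $0\leq\sigma<1/2$ and $v\in\V_\sigma$. If $|p|=|q|=1$ and $v(q)=0$, then $v(p)\leq\beta(\sigma)$.
\end{lemma}
\begin{proof}
We may assume that $p\neq q$ and, after a rotation, that $q$ lies in the upper half-plane $H$ and
$p=\overline{q}$. Put $G=\{v>0\}$.

For $\varepsilon>0$ the function $\max\{v-\varepsilon,0\}^2$ has a locally Lipschitz gradient.
Its Laplacian is $2|\nabla v|^2$ where $v>\varepsilon$, and $0$ almost everywhere else.
Letting $\varepsilon\to0$ we see that $v^2$ is subharmonic in $\C^*$, with Riesz measure
$\pi^{-1}|\nabla v|^2dx\,dy$ restricted to~$G$.
Being bounded near~$0$, the function $v^2$ extends to a subharmonic function in $\C$ with no mass at~$0$.
Its order is at most $2\sigma<1$.

By Hadamard's theorem for subharmonic functions~\cite[Theorem~4.2]{HK}, a subharmonic function of
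order less than $1$ is a constant plus the canonical potential of genus~$0$ of its Riesz measure. Hence
\begin{align*}
v(p)^2=v(p)^2-v(q)^2
&=\frac1\pi\int_G\log\left|\frac{z-p}{z-q}\right||\nabla v(z)|^2\,dx\,dy\\
&\leq\frac1\pi\int_H\log\left|\frac{z-\overline{q}}{z-q}\right||z|^{2\sigma-2}\,dx\,dy .
\end{align*}
The last logarithm is the Green function of $H$ with pole at~$q$. For $0<\theta<\pi$ put
\[
w(re^{i\theta})=\frac{r^{2\sigma}}{2\sigma^2}
\left(\frac{\cos(2\sigma\theta-\pi\sigma)}{\cos\pi\sigma}-1\right)
\]
if $\sigma>0$, and $w(re^{i\theta})=\theta(\pi-\theta)$ if $\sigma=0$.
Then $w>0$ and $\Delta w=-2|z|^{2\sigma-2}$ in~$H$. A positive superharmonic function majorizes the Green potential
of its Riesz measure. Therefore $v(p)^2\leq w(q)\leq\beta(\sigma)^2$.
\end{proof}

Together, the two estimates cover all $\sigma<1/2$.
\begin{lemma}\label{numbers}
We have $\beta(\sigma)<2$ for $0\leq\sigma\leq 3/10$, and $\alpha(\sigma)<2\sigma$ for $3/10\leq\sigma<1/2$.
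\end{lemma}
\begin{proof}
The Taylor coefficients of the secant are non-negative, so $\beta$ is increasing.
Since $\sec(3\pi/10)<1.71$, we have $\beta(3/10)^2<0.71/0.18<4$.

Let $3/10\leq\sigma<1/2$ and $x=\log(1/(2\sigma))$. Then $0<x\leq\log(5/3)<0.52$.
The function $(\frac12\sinh 2x-x)/x^3$ is increasing, and its value at $0.52$ is less than $0.71$.
We also have $(1+x)^3/3<1.18$ and $1.89x<1$. Since $\tanh y\geq y-y^3/3$ for $y\geq0$, it follows that
\begin{align*}
\tanh\frac{x}{2\sigma}=\tanh(xe^x)\geq\tanh(x+x^2)
&\geq x+x^2-1.18x^3\\
&>x+0.71x^3>\frac12\sinh 2x .
\end{align*}
Thus $x<x_\sigma$, which means that $\alpha(\sigma)<2\sigma$.
\end{proof}

\section{Proof of Theorems~\ref{main} and~\ref{small}}\label{proofmain}
We begin with two consequences of Lemma~\ref{ahlfors}.
\begin{lemma}\label{strip}
Let $f$ be entire and $A,r,h>0$. Suppose that $|zf'(z)|\leq A$ whenever $|f(z)|=1$ and $re^{-h}<|z|<re^h$. Then
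\[
\left|\frac{zf'(z)}{f(z)}\right|\leq A+\frac{\pi}{2h}\log|f(z)|
\quad\text{if}\ |z|=r\ \text{and}\ |f(z)|\geq1 .
\]
\end{lemma}
\begin{proof}
The hyperbolic density $\lambda$ of the annulus satisfies $|z|\lambda(z)\geq\pi/(2h)$, with equality for $|z|=r$,
and it tends to $\infty$ at the boundary. Apply Lemma~\ref{ahlfors} with $c=2hA/\pi$.
\end{proof}
\begin{lemma}\label{cone}
Let $f$ be entire, $A,s>0$ and $0<r_0<R$. Suppose that $|f'(z)|\leq A|z|^{s-1}$ for $|z|=r_0$, and also
whenever $|f(z)|=1$ and $r_0<|z|<R$. Put $b=\log^+M(r_0,f)$. Then
\[
\left|\frac{f'(z)}{f(z)}\right|\leq\frac{A+2sbR^{-s}}{(1-(|z|/R)^s)^2}\,|z|^{s-1}
\quad\text{if}\ r_0<|z|<R\ \text{and}\ |f(z)|\geq1 .
\]
\end{lemma}
\begin{proof}
Write $y=(|z|/R)^s$ and put
\[
\lambda(z)=\frac{2s|z|^{s-1}}{R^s(1-y^2)}
\quad\text{and}\quad
c=\frac{AR^s}{2s}.
\]
Locally $\lambda$ is the pull-back of $\lambda_\D$ under $(z/R)^s$. Moreover, $c\lambda(z)\geq A|z|^{s-1}$, and
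$\lambda(z)\to\infty$ as $|z|\to R$. So Lemma~\ref{ahlfors} gives $|f'/f|\leq(\log|f|+c)\lambda$ at the points in question.
Thus the gradient of the locally Lipschitz function $\log(\log^+|f|+c)$ is bounded by~$\lambda$ in the annulus.
Integrating along a radius we obtain
\[
\log^+|f(z)|+c\leq(b+c)\frac{1+y}{1-y}.
\]
Inserting this into the estimate for $|f'/f|$ completes the proof.
\end{proof}
The link with Section~\ref{harmonic} is as follows.
\begin{lemma}\label{rescale}
Let $f$ be entire and $r_0>0$. Let $\sigma_k\to\sigma>0$, and let $A_k$, $r_k$ and $R_k/r_k$ tend to~$\infty$. Suppose that
\begin{equation}\label{level}
|f'(z)|\leq A_k|z|^{\sigma_k-1}
\quad\text{if}\ |f(z)|=1\ \text{and}\ r_0\leq|z|\leq R_k .
\end{equation}
Then a subsequence of the functions
\begin{equation}\label{vk}
v_k(z)=\frac{\log^+|f(r_kz)|}{A_kr_k^{\sigma_k}}
\end{equation}
converges locally uniformly in $\C^*$ to a function in $\V_\sigma$.
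\end{lemma}
\begin{proof}
Since $A_k\to\infty$, the inequality in~\eqref{level} holds on the whole circle $|z|=r_0$ for large~$k$.
Fix $Q>1$. Lemma~\ref{cone} shows that
\[
|\nabla v_k(z)|\leq(1+o(1))|z|^{\sigma_k-1},
\]
uniformly for those $z$ with $r_0/r_k<|z|\leq Q$ where $v_k(z)>0$. As $v_k=o(1)$ on $|z|=r_0/r_k$, we deduce that
$v_k(z)\leq|z|^{\sigma_k}/\sigma_k+o(1)$ in this annulus. So the $v_k$ are uniformly bounded and uniformly Lipschitz on
compact subsets of $\C^*$, and a subsequence converges to a function $v$ satisfying~\eqref{radial}.
Near a point where $v>0$, the $v_k$ in this subsequence are eventually harmonic, and their gradients converge.
Hence $v\in\V_\sigma$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{small}]
We may assume that $L_1(f)<\infty$. Put $\rho=\rho(f)$ and $B(r)=\log M(r,f)$, and fix $K>2L_1(f)$.
Since $f^\#=|f'|/2$ where $|f|=1$, there exists $r_0\geq1$ such that $B(r_0)>0$ and
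\begin{equation}\label{hyp}
|zf'(z)|\leq KB(|z|)
\quad\text{if}\ |f(z)|=1\ \text{and}\ |z|\geq r_0 .
\end{equation}

First we show that, with $N=\max\{\pi,2Ke^{3\pi}\}$,
\begin{equation}\label{doubling}
B(Qr)\leq Q^NB(r)
\quad\text{for}\ r\geq er_0\ \text{and}\ Q\geq1 .
\end{equation}
In particular, this will give $\rho<\infty$. The function $\psi(t)=B(e^t)$ is convex. Let $\psi'$ be its left derivative and
$\tau=\psi'/\psi$. If $|z|=e^t$ and $|f(z)|=M(e^t,f)$, then $\psi'(t)\leq|zf'(z)/f(z)|$.
So Lemma~\ref{strip} yields
\[
\tau(t)\leq K\frac{\psi(t+h)}{\psi(t)}+\frac{\pi}{2h}
\quad\text{for}\ t\geq1+\log r_0\ \text{and}\ 0<h\leq1 .
\]
Suppose that $\tau(t)\geq N$ for some such~$t$, and take $h=\pi/\tau(t)$. Then
\[
\int_t^{t+h}\tau(s)\,ds=\log\frac{\psi(t+h)}{\psi(t)}\geq\log\frac{\tau(t)}{2K}\geq3\pi .
\]
Hence there exists $t'\in(t,t+\pi/\tau(t)]$ with $\tau(t')\geq2\tau(t)$. Repeating this step we obtain a bounded
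increasing sequence along which $\tau$ tends to~$\infty$. This is impossible, as $\tau$ is locally bounded.
Thus $\tau(t)<N$ for $t\geq1+\log r_0$, and~\eqref{doubling} follows.

Let $X$ be the set of all $r\geq r_0$ such that $|f|$ takes the value $1$ on the circle $|z|=r$.
This set is closed and unbounded. We claim that
\[
\limsup_{r\to\infty,\; r\in X}\frac{\log B(r)}{\log r}=\rho .
\]
Otherwise the left side is less than some $s\in(0,\rho)$. By~\eqref{hyp} the hypothesis of
Lemma~\ref{cone} is then satisfied for all $R$, with a fixed~$A$. Letting $R\to\infty$ and integrating along radii
we get $B(r)=O(r^s)$, a contradiction.

Let $\sigma_k$ and $r_k$ be given by Lemma~\ref{peaks}, and put
\begin{equation}\label{choice}
R_k=kr_k
\quad\text{and}\quad
A_k=Kk^{2/k}B(r_k)r_k^{-\sigma_k}.
\end{equation}
Then $A_k\to\infty$, and~\eqref{level} follows from~\eqref{hyp}. Define $v_k$ by~\eqref{vk}.
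If $\rho>0$, then by Lemma~\ref{rescale} a subsequence converges to some $v\in\V_\rho$.

The same is true if $\rho=0$. Indeed, in this case $\sigma_k=0$, and~\eqref{doubling} gives
$v_k(z)\leq\max\{1,|z|^N\}/K$ for large~$k$. For $z$ in a compact subset of $\C^*$ and large $k$ we may apply
Lemma~\ref{strip} with $r=r_k|z|$ and $h=\frac12\log k$. This gives
\[
|z|\,|\nabla v_k(z)|\leq1+\frac{\pi v_k(z)}{\log k}=1+o(1)
\quad\text{if}\ v_k(z)>0 .
\]
As before, we obtain a limit function $v\in\V_0$.

Since $k^{2/k}\to1$ and $r_k\in X$, we have in both cases
\[
\max_{|z|=1}v(z)=\frac1K
\quad\text{and}\quad
\min_{|z|=1}v(z)=0 .
\]
We apply Lemmas~\ref{first} and~\ref{second} and let $K$ decrease to $2L_1(f)$. The result is
\[
2L_1(f)\geq\frac{\rho}{\alpha(\rho)}\quad\text{if}\ \rho>0,
\qquad
2L_1(f)\geq\frac{1}{\beta(\rho)}\quad\text{if}\ \rho<\frac12 .
\]
This proves~\eqref{smalleq}. It also shows that $L_1(f)\geq\rho/2$ and, by Lemma~\ref{numbers}, that
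$L_1(f)>1/4$ if $\rho<1/2$. Theorem~\ref{main} follows.

To finish the proof of Theorem~\ref{small} it remains to consider the case where $\rho=1/2$ and the lower order is smaller.
Choose $\sigma\in(3/10,1/2)$ greater than the lower order and put $\varphi(r)=B(r)/r^\sigma$.
Then $\varphi$ is unbounded, and $\varphi(R_k)\to0$ for some sequence $R_k\to\infty$.
With $K$ and $r_0$ as in~\eqref{hyp}, let $r_k$ now be a point where $\varphi$ attains its maximum on $[r_0,R_k]$.
Then $\varphi(r_k)\to\infty$ and $r_k\to\infty$. Since $B$ is increasing,
\[
\left(\frac{R_k}{r_k}\right)^\sigma\geq\frac{\varphi(r_k)}{\varphi(R_k)}\to\infty .
\]
Lemma~\ref{rescale}, with $\sigma_k=\sigma$ and $A_k=K\varphi(r_k)$, gives a function in $\V_\sigma$ whose maximum on the
unit circle is $1/K$. Lemmas~\ref{first} and~\ref{numbers} thus yield $2L_1(f)\geq\sigma/\alpha(\sigma)>1/2$.
\end{proof}

\section{Proof of Theorem~\ref{type}}\label{prooftype}
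Let $K'>2K$. There exists $r_0>0$ such that $|f'(z)|\leq K'|z|^{\sigma-1}$ if $|f(z)|=1$ and $|z|\geq r_0$.
Choose $r_k\to\infty$ such that $\log M(r_k,f)/r_k^\sigma$ tends to the upper limit in question. Put
\[
\eta_k=\frac{1}{\sqrt{\log r_k}},\qquad
\sigma_k=\sigma-\eta_k,\qquad
R_k=r_k\log r_k,\qquad
A_k=K'R_k^{\eta_k}.
\]
Then~\eqref{level} holds, $A_k\to\infty$ and
\[
A_kr_k^{\sigma_k}=K'(\log r_k)^{\eta_k}r_k^\sigma\sim K'r_k^\sigma .
\]
Let $v\in\V_\sigma$ be the limit function given by Lemma~\ref{rescale}. By Lemma~\ref{first},
\[
\lim_{k\to\infty}\frac{\log M(r_k,f)}{K'r_k^\sigma}=\max_{|z|=1}v(z)\leq\frac{\alpha(\sigma)}{\sigma}.
\]
The theorem follows as $K'\to2K$. \qed

\section{Proof of Theorem~\ref{sharp}}\label{proofsharp}
Since $|f|/(1+|f|^2)\leq1/2$, it suffices to find $f$ with $\log M(r,f)\sim r^\rho$ and
\begin{equation}\label{example}
|f'(z)|\leq|z|^{\rho-1}\bigl((\rho+o(1))|f(z)|+o(1)\bigr)
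\quad\text{as}\ z\to\infty .
\end{equation}
The functions below have positive Taylor coefficients, so that $M(r,f)=f(r)$.

For $\rho=1/2$ we take $f(z)=\sinh\sqrt z/\sqrt z$. Then $\log f(r)\sim\sqrt r$ and
$2zf'(z)=\cosh\sqrt z-f(z)$. As $|\cosh w|\leq|\sinh w|+1$, we have
\[
2|zf'(z)|\leq\left(\sqrt{|z|}+1\right)|f(z)|+1,
\]
which gives~\eqref{example}.

For $\rho>1/2$ we take the Mittag-Leffler function
\[
f(z)=\sum_{n=0}^\infty\frac{z^n}{\Gamma(1+n/\rho)} .
\]
We use its asymptotics (see~\cite[p.~85]{GO}) in the form recorded in~\cite[Section~7]{BYZ}. If $\delta>0$ is small, then
\[
f(z)=\rho\exp(z^\rho)+O(|z|^{-1})
\quad\text{and}\quad
f'(z)=\rho^2z^{\rho-1}\exp(z^\rho)+O(|z|^{-2})
\]
for $|\arg z|\leq\pi/(2\rho)+\delta$, while $f'(z)=O(|z|^{-2})$ outside this sector.
In the sector we thus have $f'(z)=\rho z^{\rho-1}(f(z)+O(|z|^{-1}))$.
So~\eqref{example} holds, and $\log f(r)\sim r^\rho$.

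In both cases $L(f)\leq\rho/2$, and equality follows from Theorem~\ref{main}. \qed

\section{Proof of Theorem~\ref{several}}\label{proofseveral}
Suppose that $L(f)<\infty$ and let $K>2L(f)$. Put $B(r)=\log M(r,f)$ and $\rho=\rho(f)$, and write
$f'$ for the vector of partial derivatives. For suitable $r_0\geq1$ we have $B(r_0)>0$ and
\begin{equation}\label{hypn}
|z|\,|f'(z)|\leq KB(|z|)
\quad\text{if}\ |f(z)|=1\ \text{and}\ |z|\geq r_0 .
\end{equation}

Restricting $f$ to a line on which it is not constant, we find $z^*$ and $j$ such that $|f(z^*)|=1$ and
$c=|\partial f/\partial z_j(z^*)|>0$. The analytic set $\{f=f(z^*)\}$ has pure dimension $n-1\geq1$.
By the maximum principle it meets each sphere $|z|=r>|z^*|$ in a point where $|\partial f/\partial z_j|\geq c$.
Hence $KB(r)\geq cr$ for large $r$, so that $\rho\geq1$. It remains to show that $\rho\leq K$.

For a unit vector $\xi$ put $f_\xi(\zeta)=f(\zeta\xi)$. By~\eqref{hypn} we have $|\zeta f_\xi'(\zeta)|\leq KB(|\zeta|)$ if
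$|f_\xi(\zeta)|=1$ and $|\zeta|\geq r_0$. The proof of~\eqref{doubling} carries over when Lemma~\ref{strip}
is applied to a function $f_\xi$ with $|f_\xi(e^t)|=M(e^t,f)$. Thus $\rho<\infty$.

Now take $\sigma_k$ and $r_k$ from Lemma~\ref{peaks} with $X=[r_0,\infty)$, and define $R_k$ and $A_k$ by~\eqref{choice}.
Choose $\xi_k$ with $|f_{\xi_k}(r_k)|=M(r_k,f)$. The functions $f_{\xi_k}$ and their derivatives are uniformly
bounded for $|\zeta|\leq r_0$. So Lemma~\ref{cone} applies to $f_{\xi_k}$ for large~$k$. Integration from $r_0$ to $r_k$ gives
\[
B(r_k)\leq B(r_0)+(1+o(1))\frac{A_kr_k^{\sigma_k}}{\sigma_k}=\left(\frac{K}{\rho}+o(1)\right)B(r_k).
\]
Hence $\rho\leq K$, and therefore $L(f)\geq\rho/2\geq1/2$.

Equality holds for $\rho=1$ if $f(z)=e^{z_1}$. For $\rho>1$ it holds if $f(z)=g(z_1)$, with $g$ as in Theorem~\ref{sharp},
since then $f^\#(z)=g^\#(z_1)\leq(\rho/2+o(1))|z|^{\rho-1}$ as $z\to\infty$. \qed

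\end{document}
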